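\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\len}{\mathrm{length}}
\newcommand{\mypara}[1]{\medskip\noindent{\bf #1}\quad}

\title{Minimum-Cost Covering Tours without Guillotine Charging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A covering tour of $n$ points in the plane consists of at most $k$ disks that contain the points and a closed curve through the disk centers. Its cost is the length of the curve plus $C$ times the sum of the radii. Alt et al.\ obtained an $n^{O(1/\eps)}$-time approximation scheme for fixed $C$ by extending the $m$-guillotine method.

We give a short, self-contained proof of their theorem. An optimal tour has length $O((C+1)\rho)$ inside every disk of radius $\rho$, so it can be found by dynamic programming without first being modified. This also strengthens the theorem: for fixed $C$ we obtain (a) an exact polynomial-time algorithm on the real RAM when the centers come from a given finite set, and (b) a fully polynomial-time approximation scheme when they are unrestricted.
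\end{abstract}

\section{Introduction}

\mypara{The problem.}
A vehicle must reach a set $Y\subset\R^2$ of $n$ \emph{clients} by broadcasting from at most $k$ points, called \emph{servers}, and it pays for both driving and broadcasting. Formally, a \emph{covering tour} consists of at most $k$ closed disks $D(t_j,r_j)$, $r_j\ge0$, whose union contains $Y$, together with a closed curve $T$ through the centers $t_j$. Its cost is
\[
  \len(T)+C\sum_j r_j ,
\]
where length is counted with multiplicity. The ratio $C>0$ is a fixed constant, and $k$ is part of the input. The \emph{minimum cost covering tour} problem (MCCT) asks for a cheapest covering tour. Since redundant disks can be dropped, we take $k\le n$. We also assume $n\ge2$ and $0<\eps\le1$.

Alt et al.~\cite{alt} introduced MCCT in a paper on several disk covering problems. Our subject is the theorem with which that paper culminates: for every fixed $C>4$, MCCT has a polynomial-time approximation scheme (PTAS) with running time $n^{O(1/\eps)}$, where the exponent also depends on $C$.

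\mypara{Location constraints.}
Their theorem covers two scenarios, and we treat both:
\begin{enumerate}
\item[(1)] the servers must belong to a given set $S$ of $m$ \emph{sites};
\item[(2)] the servers may be anywhere in the plane.
\end{enumerate}

\mypara{Our results.}
For every fixed $C>0$, we solve Scenario~(1) exactly with $(m+n)^{O(C+1)}$ real arithmetic operations (Theorem~\ref{thm:discrete}). Rounding to a grid then gives a $(1+\eps)$-approximation for Scenario~(2) in time $(n/\eps)^{O(C+1)}$ (Theorem~\ref{thm:main}). These bounds imply the theorem of~\cite{alt} and remove $\eps$ from the exponent.

The proof in~\cite{alt} converts an arbitrary solution into an $m$-guillotine network. It adds edges along specially chosen cuts, pays for them by a charging scheme, optimizes over networks with an Eulerian subgraph, and extracts a tour. The definition of the cuts and the details of the dynamic program are deferred there to a full version. We know of no other proof.

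We avoid this conversion altogether. Whatever a solution does inside a disk of radius $\rho$ can be replaced, at cost $O((C+1)\rho)$, by driving around that disk and enlarging one broadcast. An optimal solution is therefore sparse everywhere, and a random cut through any rectangle meets only $O(C+1)$ of its edges and disks in expectation. No bridges, portals, or charging are needed, and the only outside fact we use is that a connected graph with even degrees has an Euler tour.

\mypara{Related work.}
Apart from~\cite{alt}, the closest work is that of Gibson, Kanade, Krohn, Pirwani, and Varadarajan~\cite{gibson}, who minimize the sum of radii exactly when there is no tour. They show that an optimal cover can be cut while meeting only a constant number of disks, and they run a dynamic program over rectangles. Our overall plan and our treatment of the disks follow theirs. What we add is that, for fixed $C$, the tour obeys the same kind of bound.

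The rerouting step is a form of the patching used in the approximation schemes for the Euclidean TSP, due to Arora~\cite{arora} and Mitchell~\cite{mitchell}. Tours of small length in every ball are central to the work of Bartal, Gottlieb, and Krauthgamer~\cite{bgk}, who must decompose an instance to obtain them; here optimality supplies them. We exclude subtours by numbering the servers, a device of Miller, Tucker, and Zemlin~\cite{mtz}. Fekete, Mitchell, and Schmidt~\cite{fms} apply the guillotine method to a related problem in which the disks have a prescribed radius.

\section{Scenario (1): Servers at Given Sites}
\label{sec:discrete}

Let $P=Y\cup S$ and $N=m+n$. Without increasing the cost of a covering tour, we can discard disks that contain no client, keep only the largest disk at each center, shrink each disk until a client lies on its boundary, and shortcut $T$ to a polygon that visits each server once. There are finitely many solutions of this form, so one of them is optimal among all covering tours. We fix such a solution $\OPT$ and write $T$ for its polygon.

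\subsection{An optimal solution is sparse}

\begin{lemma}\label{lem:sparse}
Let $B$ be an open disk of radius $\rho$.
\begin{enumerate}
\item[(a)] The disks of $\OPT$ centered in $B$, apart from one of largest radius, have total radius at most $2\rho$.
\item[(b)] The part of $T$ inside $B$ has length at most $(15+2C)\rho$.
\item[(c)] Any two disks $D(t,r)$, $D(t',r')$ of $\OPT$ with positive radii satisfy $|tt'|\ge\max(r,r')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part compares $\OPT$ with a solution that uses a subset of its servers, so the constraints imposed by $S$ and $k$ are respected.

(a) Let $D(t,r)$ be a largest disk centered in $B$. Then $D(t,r+2\rho)$ contains all disks centered in $B$ and can replace them. By optimality, the radii of the other disks centered in $B$ sum to at most $2\rho$.

(b) We may assume that $T$ meets $B$. If $B$ contains a server, make the replacement in (a), which raises the cost by at most $2C\rho$. Now delete the part of $T$ inside $B$. This leaves $q\ge0$ paths, each with both ends on $\partial B$. List the $2q$ ends in order around $\partial B$, and join the first to the second, the third to the fourth, and so on, by non-overlapping arcs. Add one full copy of $\partial B$. If $t$ exists, add two copies of a shortest segment from $t$ to $\partial B$.

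The resulting graph is connected, has even degrees, and contains all remaining servers, so its Euler tour can replace $T$. The added length is at most $4\pi\rho+2\rho<15\rho$. By optimality, the deleted length is at most $15\rho+2C\rho$.

(c) Suppose $r\ge r'$ and $|tt'|<r$. The disk centered at $t$ with radius $\max(r,|tt'|+r')$ contains both disks, and its radius is less than $r+r'$. This contradicts optimality.
\end{proof}

\subsection{Cutting rectangles}

All rectangles are closed and axis-parallel. A \emph{cut} of a rectangle is a segment that joins its two longer sides at right angles, within their middle thirds. For a square, either pair of opposite sides may be used.

\begin{lemma}\label{lem:cut}
Every rectangle $R$ has a cut that avoids $P$ and meets at most $12C+127$ edges and disks of $\OPT$.
\end{lemma}

\begin{proof}
Say the longer sides are horizontal and have length $w$. Let $o$ be the center of $R$, so that every point of $R$ is at distance less than $w$ from $o$. Let $B$ be the open disk of radius $2w$ about $o$.

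First we count the disks of $\OPT$ that meet $R$ and are centered outside $B$. Take two of them, with centers $t,t'$ at distances $a\ge a'\ge2w$ from $o$, and let $\theta=\angle tot'$. Their radii exceed $a-w>0$ and $a'-w>0$, respectively. We can walk from $t$ to $t'$ along a ray toward $o$ and then along a circle about $o$, so Lemma~\ref{lem:sparse}(c) gives
\[
  a-w<|tt'|\le(a-a')+a'\theta .
\]
Thus $\theta>1-w/a'\ge1/2$. Since $2\pi/13<1/2$, there are at most $12$ such disks. Set these aside, along with a largest disk centered in $B$.

Now choose a vertical cut uniformly at random. Its $x$-coordinate ranges over an interval of length $w/3$, so it meets an edge $e$ with probability at most $3\,\len(e\cap R)/w$, and a disk of radius $r$ with probability at most $6r/w$. By Lemma~\ref{lem:sparse}(a,b) with $\rho=2w$, the expected number of edges and remaining disks that it meets is at most
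\[
  \frac3w\,(15+2C)\,2w+\frac6w\cdot4w=12C+114 .
\]
The cut avoids $P$ with probability $1$, so some cut avoids $P$ and meets at most this many. Adding the $13$ disks set aside proves the lemma.
\end{proof}

Start with a rectangle that contains $P$ and all of $\OPT$ in its interior, and apply Lemma~\ref{lem:cut} recursively to every rectangle containing at least two points of $P$. Each child has at most $5/6$ of its parent's perimeter, so the process ends. We call the resulting binary tree of rectangles the \emph{cut tree}. It is used only in the analysis.

Each side of a rectangle in the cut tree lies on a cut or on the boundary of the initial rectangle. Consequently:
\begin{equation}\label{eq:b}
\text{the boundary of each rectangle meets at most $b:=48C+508$ edges and disks of $\OPT$.}
\end{equation}

\subsection{An exact algorithm}

Solutions with a single server can be tried directly, so suppose $\OPT$ has at least two. We try every site $t_0$ as the starting point of the tour.

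\mypara{Making feasibility local.}
A \emph{step} is a tuple $(i,t,r,t')$, where $i\in\{1,\dots,k\}$ is its \emph{label}, $t$ and $t'$ are distinct sites, and $r=|tp|$ for some client $p$. The step broadcasts to $D(t,r)$, then \emph{leaves} $t$ and \emph{enters} $t'$. Its cost is $Cr+|tt'|$, and its \emph{support} is $\{t,t'\}\cup(Y\cap D(t,r))$. There are at most $N^4$ steps.

A set $F$ of steps is \emph{valid at} a point $p\in P$ if the following conditions hold.
\begin{itemize}
\item If $p$ is a client, it lies in the disk of a step of $F$.
\item If $p$ is a site, then either no step of $F$ enters or leaves $p$, or exactly one enters and exactly one leaves. In the latter case, unless $p=t_0$, the leaving step has the larger label.
\end{itemize}
Validity at $p$ depends only on those steps of $F$ whose support contains $p$.

A set that is valid at every point of $P$ is a covering tour of the same cost. Indeed, its disks cover $Y$, and its steps form disjoint directed cycles. Labels cannot increase all the way around a cycle, so every cycle contains $t_0$. Hence there is just one cycle, and it has at most $k$ steps because its labels are distinct. Conversely, if $t_0$ is a server of $\OPT$, then numbering the steps of $\OPT$ from $t_0$ gives a set $F^*$ that is valid everywhere.

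\mypara{Subproblems.}
A \emph{box} is a nonempty set $U=P\cap R$, where $R$ is a rectangle. A box is determined by its four extreme points, so there are at most $N^4$ boxes. A step \emph{touches} $U$ if its support meets $U$. It is \emph{inside} $U$ if its support is contained in $U$, and it \emph{crosses} $U$ if it touches $U$ but is not inside it.

For every box $U$ and every set $I$ of at most $b$ steps crossing $U$, we try to compute a set $F(U,I)$ of steps inside $U$ such that
\begin{equation}\label{eq:inv}
  I\cup F(U,I)\ \text{ is valid at every point of }U .
\end{equation}

\medskip\noindent
\textbf{Box Splitting (BS) Algorithm:} Process the boxes in order of increasing cardinality. If $U=\{p\}$, set $F(U,I)=\emptyset$ when $I$ is valid at $p$, and leave it undefined otherwise. If $|U|\ge2$, try every partition of $U$ into two boxes $U_1,U_2$ by an axis-parallel line, and every set $J$ of at most $b$ steps inside $U$ that touch both parts. Let $I_j$ consist of the steps of $I\cup J$ that touch $U_j$; all of them cross $U_j$. If both table entries exist, form the candidate
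\[
  J\ \cup\ F(U_1,I_1)\ \cup\ F(U_2,I_2).
\]
Let $F(U,I)$ be a cheapest candidate, or leave it undefined if there is none. Return $F(P,\emptyset)$.

\begin{lemma}\label{lem:dp}
Any set returned by BS is a covering tour. If $t_0$ is a server of $\OPT$, then BS returns a set that costs no more than $F^*$. This remains true if the costs of the steps are replaced by arbitrary nonnegative weights.
\end{lemma}

\begin{proof}
Among the steps in $I$ and in a candidate, those touching $U_j$ are exactly the steps of $I_j\cup F(U_j,I_j)$. So \eqref{eq:inv} follows by induction on $|U|$, and the case $U=P$ is the first claim.

For the second claim, let $R$ be a rectangle of the cut tree with $U=P\cap R\ne\emptyset$, and let $I^*(U)$ be the set of steps of $F^*$ that cross $U$. The disk and the edge of such a step form a connected set with a point in $R$ and a point outside $R$. This set meets $\partial R$, so $|I^*(U)|\le b$ by~\eqref{eq:b}.

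We show, from the leaves of the cut tree upward, that $F(U,I^*(U))$ is defined and costs no more than the steps of $F^*$ inside $U$. At a leaf, $U=\{p\}$. Every support has at least two points, so $I^*(U)$ contains all steps of $F^*$ that touch $U$. It is therefore valid at $p$, and $F(U,I^*(U))=\emptyset$.

At an internal node, if one child contains all of $U$, the claim is the same as for that child. Otherwise the cut partitions $U$ into boxes $U_1,U_2$. Let $J$ be the set of steps of $F^*$ inside $U$ that touch both. A step crosses $U_j$ exactly when it touches $U_j$ and either crosses $U$ or is inside $U$ and touches the other part. Hence, for $I=I^*(U)$ and this $J$, we have $I_j=I^*(U_j)$. In particular $|J|\le|I_1|\le b$, and by induction BS forms the corresponding candidate. The steps of $F^*$ inside $U$ are the disjoint union of $J$, those inside $U_1$, and those inside $U_2$. By induction, the candidate costs no more than they do.

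At the root this is the second claim. The argument used no property of the step costs other than that they add.
\end{proof}

There are $m$ choices of $t_0$, at most $N^4$ boxes, at most $2N$ partitions of each, and $N^{O(b)}$ choices of $I$ and $J$. We output the cheapest tour found, including those with one server, and obtain the following.

\begin{theorem}\label{thm:discrete}
Fix $C>0$. Given $n$ clients, $m$ sites, and a bound $k$, a minimum-cost covering tour can be computed in time $(m+n)^{O(C+1)}$ on a real RAM with square roots. For rational data, a $(1+\eps)$-approximation can be computed with $(m+n)^{O(C+1)}$ bit operations, times a polynomial in the input length and $\log(1/\eps)$.
\end{theorem}

\begin{proof}
Only the second statement remains. Supports can be found exactly by comparing squared distances. Replace the cost $c$ of each step, and of each one-server tour, by a rational weight in $[c,(1+\eps)c]$. By Lemma~\ref{lem:dp}, the output has weight at most that of $\OPT$, so its cost is at most $1+\eps$ times optimal.
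\end{proof}

\section{Scenario (2): Servers Anywhere in the Plane}

Let $Q$ be a smallest axis-parallel square containing $Y$, and let $\Delta$ be its side length. Put $\gamma=\min(2,C/2)$ and $g=\lceil n(2+C)/(\gamma\eps)\rceil$. Let $S$ be the set of $(g+1)^2$ vertices of the grid of spacing $\delta=\Delta/g$ on $Q$.

\begin{lemma}\label{lem:grid}
For every covering tour, there is one with servers in $S$ that costs at most $1+\eps$ times as much.
\end{lemma}

\begin{proof}
We may assume that the curve is a polygon through the at most $k\le n$ servers; let $L$ be its length. Some two clients are at distance at least $\Delta$. Their servers, which may coincide, are at distance at most $L/2$. Thus $\Delta\le L/2+2\sum_jr_j$, and the tour costs at least $\gamma\Delta$.

Move each server to its nearest point of $Q$. This map fixes the clients and increases no distance, so it preserves coverage and does not increase the cost. Then move each server to its nearest grid point and enlarge its radius by $\delta$. The clients remain covered, and the cost grows by at most $n(2+C)\delta\le\eps\gamma\Delta$.
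\end{proof}

\begin{theorem}\label{thm:main}
For every fixed $C>0$, MCCT has a fully polynomial-time approximation scheme in both scenarios. With unrestricted servers it runs in time $(n/\eps)^{O(C+1)}$, and in particular in time $n^{O(1/\eps)}$.
\end{theorem}

\begin{proof}
Scenario~(1) is Theorem~\ref{thm:discrete}. For Scenario~(2), apply that theorem to the grid $S$ of Lemma~\ref{lem:grid}, which has $O((n/\eps)^2)$ points. In the bit model, use $\eps/3$ in both places and note that $(1+\eps/3)^2\le1+\eps$; the time is then multiplied by a polynomial in the input length. The last bound follows from $1/\eps\le2^{1/\eps}\le n^{1/\eps}$.
\end{proof}

As in~\cite{alt}, the exponent depends on $C$. Alt et al.\ show that MCCT is NP-hard when $C$ is part of the input.

\end{document}
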